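\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\gh}{\widehat{\mathfrak g}}
\newcommand{\LL}{\mathfrak L}
\newcommand{\VV}{\mathbb V}
\newcommand{\UU}{\mathcal U}
\newcommand{\GA}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\zs}{{\bm z}}
\newcommand{\us}{{\bm u}}
\newcommand{\xs}{{\bm x}}
\newcommand{\ox}{\otimes}
\newcommand{\vac}{|0\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
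\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title[Cyclotomic Bethe ansatz without Wakimoto modules]
{Bethe ansatz for cyclotomic Gaudin models\\ without Wakimoto modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Vicedo and Young that Bethe vectors are
eigenvectors of the whole cyclotomic Gaudin algebra, for a Lax matrix with a
marked point at the origin and a double pole at infinity.

Each Bethe root is treated as an extra marked point, carrying the contragredient
Verma module of highest weight zero. The Bethe vector is then produced from a
highest weight vector by the quadratic Hamiltonians of the extra points, and it
is an eigenvector because the Gaudin algebra is commutative.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a complex simple Lie algebra $\g$, a positive integer $T$, a primitive $T$th
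root of unity $\omega$, and an automorphism $\sigma$ of $\g$ with $\sigma^T=\id$.
Given marked points $\zs=\{z_1,\dots,z_N\}$ and a linear functional $\chi$ on the
$\omega^{-1}$-eigenspace of $\sigma$, Vicedo and Young \cite{VY1,VY3} constructed
a commutative subalgebra
\[
\GA_\zs\subset U(\g)^{\ox N}\ox U(\g^\sigma),
\]
the \emph{cyclotomic Gaudin algebra}. It contains quadratic Hamiltonians
$\HH_1,\dots,\HH_N$, of a kind studied earlier in \cite{Skr}, together with
Hamiltonians of higher degree. The main theorem of \cite{VY3} says that every
solution of the Bethe equations gives an eigenvector of $\GA_\zs$ in a tensor
product of Verma modules.

The proof in \cite{VY3} follows the method of Feigin, Frenkel and Reshetikhin
\cite{FFR}, which was extended to irregular singularities in \cite{FFT}. It uses
the free field realization of $\gh$, Wakimoto modules and their twisted versions
at $0$ and $\infty$, and the functoriality of cyclotomic coinvariants of vertex
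algebras \cite{VY2}. For $T=1$ there are other proofs for the quadratic
Hamiltonians \cite{BF,RV}, related to the hypergeometric solutions of the KZ
equations \cite{SV}, and for the higher Hamiltonians in type $A$ \cite{MTV}. For
the whole algebra and arbitrary $\g$, the earlier proofs known to us all use
Wakimoto modules, even when $T=1$.

The purpose of this paper is to derive the theorem from the commutativity of the
Gaudin algebra. Let $P$ be the contragredient Verma module of highest weight
zero. It contains the trivial module $\C\one$, and $\bar P=P/\C\one$ has a
highest weight vector of weight $-\alpha$ for every simple root $\alpha$. Given
a module $V$ over the algebra of observables, attach $P$ to a new marked point
$w$, with quadratic Hamiltonian $\HH$. On the submodule $V\ox\one$ the new point
is invisible, and $\HH$ acts as zero. Suppose that $\phi\in V\ox\bar P$ is a
joint eigenvector with $\HH\phi=0$, and lift it to $\widetilde\phi\in V\ox P$.
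Then $\HH\widetilde\phi$ lies in $V\ox\one$. If a Hamiltonian $B$ has eigenvalue
$b$ on $\phi$, then $(B-b)\widetilde\phi$ lies in $V\ox\one$ as well, so that
\[
(B-b)\,\HH\widetilde\phi=\HH\,(B-b)\widetilde\phi=0 .
\]
Thus $\HH\widetilde\phi$ is a joint eigenvector of the model \emph{without} the
point $w$.

We start from a highest weight vector of the model with one extra point for each
Bethe root, and remove the extra points one at a time. The conditions
$\HH\phi=0$ turn out to be the Bethe equations, and the successive removals are
the steps of the recursion that defines the Bethe vector. This proves
Theorem~\ref{mthm}. The same argument shows that the Bethe vector is singular
when $\chi=0$, which is Theorem~\ref{singthm}. We use no result of
\cite{VY1,VY2,VY3}. The only fact about the centre at the critical level that we
need is that it contains the Segal--Sugawara vector.

Several ingredients come from earlier work. The construction and the
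commutativity argument in \S\ref{sec:model} are those of \cite{FFR,VY1,VY3},
written without coinvariants. The idea of regarding Bethe roots as marked points
of weight $-\alpha$ is from \cite{FFR}, as is the observation that the Bethe
equations express the regularity of the eigenvalues at these points. The
inclusion $\C\one\subset P$ is the start of the dual BGG resolution, and a
relation between screening operators and extensions of modules was studied in
\cite{GS}. What we have not found in the literature is the argument displayed
above, which takes the place of the Wakimoto modules and their singular vectors.

We close with two remarks. The Wakimoto method also expresses the eigenvalues of
the higher Hamiltonians through the Miura transformation \cite{FFR,FFT,VY1}. That
formula is not part of the theorem considered here, and we do not rederive it. We
obtain these eigenvalues instead as eigenvalues on a highest weight vector, see
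Remark~\ref{rem:ev}. Secondly, $\HH\widetilde\phi$ is non-zero exactly when
$\widetilde\phi$ generates a Jordan block of size two for $\HH$. It would be
interesting to use this to study when Bethe vectors vanish.

\section{The cyclotomic Gaudin model}\label{sec:model}

\subsection{Marked points and rational functions}
Let $\Gamma$ be the group generated by $\omega$. Call a finite subset of
$\C^\times$ \emph{admissible} if its points have pairwise disjoint
$\Gamma$-orbits. We write $\la\cdot,\cdot\ra$ for the invariant form on $\g$ in
which long roots have square length $2$, and $I_a$, $I^a$ for dual bases of $\g$.
A repeated index $a$ is summed. The projector onto the $\omega^k$-eigenspace of
$\sigma$ is $\Pi_k=\frac1T\sum_{r=0}^{T-1}\omega^{-kr}\sigma^r$, and
$\g^\sigma=\Pi_0\g$.

For an admissible set $\us$, let $\LL_\us$ be the Lie algebra of $\g$-valued
rational functions $f(t)$ that have no poles outside $\Gamma\us$ and satisfy
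$f(\omega t)=\sigma f(t)$ and $f(\infty)=0$. It is spanned by the functions
\[
f_{A,n,u}(t)=\sum_{k=0}^{T-1}\frac{\sigma^kA}{(\omega^{-k}t-u)^n},
\qquad A\in\g,\quad n\ge1,\quad u\in\us .
\]

\subsection{The vacuum module}
The affine Lie algebra $\gh$ is the central extension of $\g((t))$ with
\[
\big[A[r],B[s]\big]=[A,B][r+s]+r\,\delta_{r+s,0}\la A,B\ra K .
\]
Let $\VV$ be its vacuum module at the critical level $K=-h^\vee$. This is the
module induced from a vector $\vac$ killed by $\g[[t]]$. Let
$\mathfrak z(\gh)\subset\VV$ be the space of all vectors killed by $\g[[t]]$. It
contains the Segal--Sugawara vector
\[
S=\tfrac12I^a[-1]I_a[-1]\vac ,
\]
since $A[1]S=(K+h^\vee)A[-1]\vac$ and all other non-negative modes kill $S$ at
every level.

\begin{lem}\label{lem:free}
Let $\us=\{u_1,\dots,u_r\}$ be admissible, and let $f\in\LL_\us$ act on the $i$th
factor of $\VV^{\ox r}$ through its Laurent expansion in $t-u_i$. Then
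$\VV^{\ox r}$ is a free $U(\LL_\us)$-module of rank one, generated by
$\vac^{\ox r}$.
\end{lem}

\begin{proof}
For $f,g\in\LL_\us$ the one-form $\la df,g\ra$ is $\Gamma$-invariant and has no
poles outside $\Gamma\us$. By the residue theorem its residues at
$u_1,\dots,u_r$ sum to zero. So the central terms cancel, and we do get an action
of $\LL_\us$. The principal parts of $f$ at $u_1,\dots,u_r$ determine $f$ and can
be prescribed arbitrarily. Hence $\LL_\us$ is complementary to
$\bigoplus_i\g[[t-u_i]]$ in $\bigoplus_i\g((t-u_i))$, and the PBW theorem gives
freeness.
\end{proof}

\subsection{The cyclotomic Gaudin algebra}
Fix $\chi\in\g^*$ with $\chi=\chi\circ\Pi_{-1}$. For an admissible set
$\zs=\{z_1,\dots,z_N\}$, $N\ge0$, put
\[
\UU_\zs=U(\g)^{\ox N}\ox U(\g^\sigma).
\]
A superscript $(i)$ places an element in the factor attached to $z_i$, and $(0)$
places it in $U(\g^\sigma)$. If $\us\sqcup\zs$ is admissible, the formula
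\[
\pi(f)=\chi\Big(\lim_{t\to\infty}tf(t)\Big)-f(0)^{(0)}-\sum_{i=1}^Nf(z_i)^{(i)},
\qquad f\in\LL_\us,
\]
defines an anti-homomorphism $\pi:U(\LL_\us)\to\UU_\zs$, because
$[f,g]=O(t^{-2})$ at infinity.

Let $u\notin\Gamma\zs\cup\{0\}$ and $X\in\VV$. By Lemma~\ref{lem:free} there is a
unique $X_u\in U(\LL_{\{u\}})$ with $X_u\vac=X$. We set
\[
X(u)=\pi(X_u)\in\UU_\zs,
\]
and write $X(u)_\zs$ when the marked points need to be shown. For $X=A[-1]\vac$
we have $X_u=f_{A,1,u}$, and $X(u)$ is the \emph{Lax matrix}
\begin{equation}\label{lax}
A(u)=T\chi(A)+\frac{T(\Pi_0A)^{(0)}}{u}
+\sum_{i=1}^N\sum_{k=0}^{T-1}\frac{(\sigma^kA)^{(i)}}{u-\omega^{-k}z_i}.
\end{equation}
In general, the expansion of $f_{A,n,u}$ at $u$ is $A[-n]$ plus non-negative
modes with coefficients in $\C[u^{-1}]$. By induction on the PBW degree of $X$,
the element $X_u$ is a non-commutative polynomial in the $f_{A,n,u}$ with
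coefficients in $\C[u^{-1}]$. So $X(u)$ is a rational function of $u$ with values
in a finite-dimensional subspace of $\UU_\zs$.

The \emph{cyclotomic Gaudin algebra} $\GA_\zs\subset\UU_\zs$ is generated by the
elements $Z(u)$, for $Z\in\mathfrak z(\gh)$ and $u\notin\Gamma\zs\cup\{0\}$. By
rationality, it contains all Laurent coefficients of every $Z(u)$, and omitting
finitely many values of $u$ does not change it.

\begin{rem}
In \cite{VY3}, $X(u)$ is defined by $[x\ox X]=[X(u)x\ox\vac]$ in a space of
coinvariants of a Lie algebra containing $\LL_{\{u\}}$. In the case treated by
the Bethe ansatz there, $f\in\LL_{\{u\}}$ acts on $x$ as $-\pi(f)$. Hence
$[x\ox fY]=[\pi(f)x\ox Y]$ for $Y\in\VV$, and iterating shows that the two
definitions of $X(u)$ agree. The algebra
$\mathcal A^{1,(1),1}_{\infty,\zs,0}(\g,\sigma,\chi)^\Gamma$ of \cite{VY3} is
built from Laurent coefficients of the $Z(u)$, so it is contained in $\GA_\zs$.
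\end{rem}

Let $\g^\sigma_\chi=\{y\in\g^\sigma:\chi\circ\ad_y=0\}$, and write
$\Delta(y)=\sum_{i=0}^Ny^{(i)}$ for $y\in\g^\sigma$. Let $\varepsilon$ be the
counit of $U(\g)$.

\begin{prop}\label{prop:comm}\leavevmode
\begin{enumerate}[(i)]
\item The algebra $\GA_\zs$ is commutative.
\item It commutes with $\Delta(y)$ for every $y\in\g^\sigma_\chi$.
\item Applying $\varepsilon$ to the factor attached to $z_i$ sends $X(u)_\zs$ to
$X(u)_{\zs\setminus\{z_i\}}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $Z,Z'\in\mathfrak z(\gh)$, and let $\{u,u'\}\sqcup\zs$ be admissible.
Functions in $\LL_{\{u'\}}$ are regular at $u$, so they kill both $\vac$ and $Z$
in the first factor of $\VV\ox\VV$. Likewise $\LL_{\{u\}}$ kills $\vac$ and $Z'$
in the second factor. Hence
\[
Z_uZ'_{u'}\big(\vac\ox\vac\big)=Z\ox Z'=Z'_{u'}Z_u\big(\vac\ox\vac\big).
\]
By Lemma~\ref{lem:free}, $Z_u$ and $Z'_{u'}$ commute. Now apply $\pi$, and use
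rationality to remove the restriction on $u$ and $u'$.

(ii) The map $\ad_y$ is a derivation of $U(\LL_{\{u\}})$, and
$(\ad_yZ_u)\vac=y[0]Z-Z_u\,y[0]\vac=0$. So $\ad_yZ_u=0$ by Lemma~\ref{lem:free}.
Since $\chi\circ\ad_y=0$, the map $\pi$ intertwines $\ad_y$ with
$[\Delta(y),\cdot\,]$.

(iii) The element $X_u$ does not depend on $\zs$, and $\varepsilon$ deletes the
term $f(z_i)^{(i)}$ from $\pi(f)$.
\end{proof}

\subsection{Quadratic cyclotomic Hamiltonians}
Define $\HH_i=\res_{u=z_i}S(u)\in\GA_\zs$ for $i=1,\dots,N$. These are the
Hamiltonians denoted $\HH_{i,0}$ in \cite{VY3}.

\begin{prop}\label{prop:H}
We have
\begin{equation}\label{Hi}
\HH_i=I^a(z_i)_{\zs\setminus\{z_i\}}\,I_a^{(i)}+\frac{C^{(i)}}{z_i},
\qquad\text{where}\quad
C=\sum_{k=1}^{T-1}\frac{(\sigma^kI^a)\,I_a}{1-\omega^{-k}}\in U(\g).
\end{equation}
\end{prop}

The short calculation is in Appendix~\ref{app}.

\section{Statement of main results}\label{sec:results}

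\subsection{Cartan data and Verma modules}
Choose a triangular decomposition $\g=\n_-\oplus\h\oplus\n$ whose three summands
are stable under $\sigma$. Let $\alpha_c$, $c\in I$, be the simple roots, and let
$E_\alpha\in\n$ and $F_\alpha\in\n_-$ be the Chevalley generators for a simple
root $\alpha$. We identify $\h^*$ with $\h$ by the invariant form. The operator
$L_\sigma\lambda=\lambda\circ\sigma^{-1}$ on $\h^*$ then becomes $\sigma$.

From now on $\chi$ is an element of $\h^*$ with $L_\sigma\chi=\omega\chi$,
extended by zero on $\n\oplus\n_-$. Then $\chi=\chi\circ\Pi_{-1}$, and
$\h^\sigma\subset\g^\sigma_\chi$.

Let $\lambda_1,\dots,\lambda_N,\lambda_0\in\h^*$, with
$L_\sigma\lambda_0=\lambda_0$. We consider the $\UU_\zs$-module
\[
M=M_{\lambda_1}\ox\dots\ox M_{\lambda_N}\ox M^\sigma_{\lambda_0},
\]
where $M_\lambda$ and $M^\sigma_\lambda$ are the Verma modules over $\g$ and
$\g^\sigma$. Let $v\in M$ be the tensor product of the highest weight vectors.

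\subsection{The weight function}
Let $\zs\sqcup\{w_1,\dots,w_m\}$ be admissible, and let $c(1),\dots,c(m)\in I$.
For $1\le s\le m$ define
$\theta_s:M\ox\n_-^{\ox s}\to M\ox\n_-^{\ox(s-1)}$ by
\begin{equation}\label{theta}
\theta_s(x\ox y)=\Bigg(\frac{T(\Pi_0y)^{(0)}}{w_s}
+\sum_{i=1}^N\sum_{k=0}^{T-1}\frac{(\sigma^ky)^{(i)}}{w_s-\omega^{-k}z_i}
+\sum_{j=1}^{s-1}\sum_{k=0}^{T-1}
\frac{(\ad_{\sigma^ky})^{(N+j)}}{w_s-\omega^{-k}w_j}\Bigg)x .
\end{equation}
Here $x\in M\ox\n_-^{\ox(s-1)}$, $y\in\n_-$, and $(N+j)$ refers to the $j$th copy
of $\n_-$. The \emph{weight function} of \cite{VY3} is
\[
\psi=(-1)^m\,\theta_1\cdots\theta_m
\big(v\ox F_{\alpha_{c(1)}}\ox\dots\ox F_{\alpha_{c(m)}}\big)\in M .
\]

\subsection{The cyclotomic Bethe equations}
Define $\Lambda_0\in\h^*$ by
\[
\Lambda_0(h)=\sum_{r=1}^{T-1}\frac{\tr_\n(\sigma^{-r}\ad_h)}{1-\omega^r}.
\]
The \emph{Bethe equations} are, for $j=1,\dots,m$,
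\begin{multline}\label{bethe}
0=\sum_{i=1}^N\sum_{r=0}^{T-1}
\frac{\la\alpha_{c(j)},L_\sigma^r\lambda_i\ra}{w_j-\omega^rz_i}
-\sum_{k\ne j}\sum_{r=0}^{T-1}
\frac{\la\alpha_{c(j)},L_\sigma^r\alpha_{c(k)}\ra}{w_j-\omega^rw_k}\\
+\frac1{w_j}\Big(\la\alpha_{c(j)},T\lambda_0+\Lambda_0\ra
-\frac12\sum_{r=1}^{T-1}\la\alpha_{c(j)},L_\sigma^r\alpha_{c(j)}\ra\Big)
+T\la\alpha_{c(j)},\chi\ra .
\end{multline}

\subsection{Eigenvectors of the cyclotomic Gaudin algebra}
The following are Theorems 3.1 and 3.2 of \cite{VY3}. In both we assume that the
equations \eqref{bethe} hold.

\begin{thm}\label{mthm}
Every element of $\GA_\zs$ acts on $\psi$ by a scalar. In particular
$\HH_i\psi=E_i\psi$, where
\begin{multline*}
E_i=\sum_{j\ne i}\sum_{r=0}^{T-1}
\frac{\la\lambda_i,L_\sigma^r\lambda_j\ra}{z_i-\omega^rz_j}
-\sum_{j=1}^m\sum_{r=0}^{T-1}
\frac{\la\lambda_i,L_\sigma^r\alpha_{c(j)}\ra}{z_i-\omega^rw_j}\\
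+\frac1{z_i}\Big(\la\lambda_i,T\lambda_0+\Lambda_0\ra
+\frac12\sum_{r=1}^{T-1}\la\lambda_i,L_\sigma^r\lambda_i\ra\Big)
+T\la\lambda_i,\chi\ra .
\end{multline*}
\end{thm}

\begin{thm}\label{singthm}
The vector $\psi$ has $\h^\sigma$-weight
$\lambda_\infty=\lambda_0+\sum_i\Pi_0\lambda_i-\sum_j\Pi_0\alpha_{c(j)}$. If
$\chi=0$, then $\Delta(y)\psi=0$ for all $y\in\n^\sigma$.
\end{thm}

\begin{rem}
The arXiv version of \cite{VY3} prints $\lambda_0$ and $\chi$ in the Bethe
equations and in $E_i$, where we have $T\lambda_0$ and $T\chi$. With the
Hamiltonians as defined there and here, the factors of $T$ are needed, as the
case $m=0$ already shows. The proof in \cite{VY3} also works with $T\lambda_0$
and rescales $\chi$ by $T$. The difference is one of normalization: the printed
formulas are those of Theorem~\ref{mthm} for the parameters $\lambda_0/T$ and
$\chi/T$.
\end{rem}

\begin{rem}
As in \cite{VY3}, it is not claimed that $\psi\ne0$.
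\end{rem}

\section{Proofs}\label{sec:proofs}

\subsection{Highest weight vectors}
Let $\rho^\vee\in\h$ be the element on which every simple root takes the value
$1$. Since $\sigma$ permutes the simple roots, $\rho^\vee\in\h^\sigma$. By
\emph{degree} we mean the eigenvalue of $\rho^\vee$. The automorphism $\sigma$
preserves degrees, and the degree zero part of $\g$ is $\h$.

The first lemma is the case $m=0$ of Theorem~\ref{mthm}. We will apply it with
the Bethe roots among the marked points.

\begin{lem}\label{lem:hw}
Let $x\neq0$ be a vector in a $\UU_\zs$-module which is a highest weight vector
for each tensor factor of $\UU_\zs$, with weights
$\lambda_1,\dots,\lambda_N,\lambda_0$. Then $x$ is an eigenvector of $\GA_\zs$,
and the eigenvalue of $\HH_i$ is
\begin{equation}\label{vacev}
\sum_{j\ne i}\sum_{r=0}^{T-1}
\frac{\la\lambda_i,L_\sigma^r\lambda_j\ra}{z_i-\omega^rz_j}
+\frac1{z_i}\Big(\la\lambda_i,T\lambda_0+\Lambda_0\ra
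+\frac12\sum_{r=1}^{T-1}\la\lambda_i,L_\sigma^r\lambda_i\ra\Big)
+T\la\lambda_i,\chi\ra .
\end{equation}
\end{lem}

\begin{proof}
By the PBW theorem, $\C x$ is the top eigenspace of $\Delta(\rho^\vee)$ in
$\UU_\zs x$. By Proposition~\ref{prop:comm}(ii), $\GA_\zs$ preserves it.

To evaluate \eqref{Hi} on $x$, let the basis $I_a$ consist of root vectors and a
basis of $\h$. The two factors in the first term of \eqref{Hi} commute. If $I_a$
is a root vector, then $I_a$ or $I^a$ lies in $\n$, and the corresponding factor
kills $x$. The terms with $I_a\in\h$ give, by \eqref{lax}, the double sum in
\eqref{vacev} and the terms containing $\lambda_0$ and $\chi$.

It remains to compute $C^{(i)}x$. The terms with $I_a\in\n$ vanish. The terms with
$I_a\in\h$ contribute
\[
\sum_{k=1}^{T-1}\frac{\la\lambda_i,L_\sigma^k\lambda_i\ra}{1-\omega^{-k}}
=\frac12\sum_{k=1}^{T-1}\la\lambda_i,L_\sigma^k\lambda_i\ra,
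\]
as one sees by pairing $k$ with $T-k$. If $I_a\in\n_-$, then $\sigma^kI^a\in\n$,
so $(\sigma^kI^a)I_a$ acts on $x$ as $[\sigma^kI^a,I_a]$. This commutator has
degree zero, so it lies in $\h$ and acts by the scalar
$\la[\lambda_i,\sigma^kI^a],I_a\ra$. The sum of these scalars over $I_a\in\n_-$
is $\tr_\n(\ad_{\lambda_i}\sigma^k)$. Dividing by $1-\omega^{-k}$ and summing
over $k=T-r$ gives $\la\lambda_i,\Lambda_0\ra$.
\end{proof}

\subsection{The contragredient Verma module of weight zero}
Let $P$ be the restricted dual of the Verma module $M_0=U(\n_-)v_0$ of highest
weight zero, with the action $(Ap)(x)=p(\varphi(A)x)$. Here $\varphi$ is the
anti-automorphism of $\g$ that fixes $\h$ and exchanges $E_\alpha$ with
$F_\alpha$ for each simple root $\alpha$.

The projection of $M_0$ onto its trivial quotient is a vector $\one\in P$ with
$\one(v_0)=1$ and $\g\one=0$. It spans the degree zero part of $P$, and all other
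degrees are negative. Put $\bar P=P/\C\one$, and write $\bar p$ for the class of
$p\in P$.

Let $\ev(p)=p(v_0)$ be the coefficient of $\one$ in $p$. Note that $\ev(yp)=0$
for all $y\in\h\oplus\n_-$. Define $\iota:\bar P\to\g$ by
\[
\la\iota(\bar p),A\ra=\ev(Ap)\quad\text{for all }A\in\g,
\qquad\text{that is,}\qquad\iota(\bar p)=\ev(I_ap)\,I^a .
\]

\begin{lem}\label{lem:P}
The map $\iota$ is a homomorphism of $(\h\oplus\n_-)$-modules $\bar P\to\n_-$.
For every simple root $\alpha$ there is a highest weight vector
$\bar p_\alpha\in\bar P$ of weight $-\alpha$ with $\iota(\bar p_\alpha)=F_\alpha$.
\end{lem}

\begin{proof}
The image of $\iota$ is orthogonal to $\h\oplus\n_-$, so it lies in $\n_-$. For
$y\in\h\oplus\n_-$ and $A\in\g$,
\[
\la\iota(y\bar p),A\ra=\ev(Ayp)=\ev([A,y]p)
=\la\iota(\bar p),[A,y]\ra=\la[y,\iota(\bar p)],A\ra .
\]
Let $p_\alpha\in P$ be the vector of weight $-\alpha$ with
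$p_\alpha(F_\alpha v_0)=\la F_\alpha,E_\alpha\ra$. It has degree $-1$, so
$\n p_\alpha\subset\C\one$ and $\bar p_\alpha$ is a highest weight vector. The
element $\iota(\bar p_\alpha)$ has weight $-\alpha$, and its pairing with
$E_\alpha$ is $\la F_\alpha,E_\alpha\ra$. So it equals $F_\alpha$.
\end{proof}

\subsection{Removing a marked point}
Let $\xs\sqcup\{w\}$ be admissible and let $V$ be any $\UU_\xs$-module. Then
$V\ox P$ and $V\ox\bar P$ are modules over
$\UU_{\xs\sqcup\{w\}}=\UU_\xs\ox U(\g)$. By Proposition~\ref{prop:H}, the
quadratic Hamiltonian of the point $w$ is
\begin{equation}\label{Hw}
\HH=I^a(w)_\xs\ox I_a+\frac1w\,1\ox C .
\end{equation}
It kills $V\ox\one$. Therefore $(\id\ox\ev)\circ\HH$ descends to a map
\[
D:V\ox\bar P\longrightarrow V .
\]

\begin{lem}\label{lem:key}
Let $B\in\UU_\xs\ox U(\g)$ commute with $\HH$, and put $B'=(\id\ox\varepsilon)(B)$.
Suppose that $\phi\in V\ox\bar P$ satisfies $\HH\phi=0$ and $B\phi=b\phi$, where
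$b\in\C$. Then $B'D\phi=b\,D\phi$.
\end{lem}

\begin{proof}
Lift $\phi$ to $\widetilde\phi\in V\ox P$. By assumption, both
$\HH\widetilde\phi$ and $(B-b)\widetilde\phi$ lie in $V\ox\one$. So the first
equals $D\phi\ox\one$, and the second is killed by $\HH$. Since $B$ acts on
$V\ox\one$ as $B'$,
\[
\big((B'-b)D\phi\big)\ox\one=(B-b)\HH\widetilde\phi
=\HH(B-b)\widetilde\phi=0 .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:D}
For $x\in V$ and $\bar p\in\bar P$ we have $D(x\ox\bar p)=y(w)_\xs\,x$, where
$y=\iota(\bar p)$.
\end{lem}

\begin{proof}
The first term of \eqref{Hw} contributes $\ev(I_ap)\,I^a(w)_\xs\,x=y(w)_\xs\,x$.
The element $C$ preserves degrees and kills $\one$, so $\ev(Cp)=0$ and the second
term contributes nothing.
\end{proof}

\subsection{Proof of Theorem \ref{mthm}}
For $0\le s\le m$ put $\zs_s=\zs\sqcup\{w_1,\dots,w_s\}$, and regard
$V_s=M\ox\bar P^{\ox s}$ as a $\UU_{\zs_s}$-module. For $s\geq1$, let
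$\HH^{[s]}=\res_{u=w_s}S(u)_{\zs_s}$, and let $D_s:V_s\to V_{s-1}$ be the map $D$
for $\xs=\zs_{s-1}$ and $w=w_s$. Define vectors $\phi_s\in V_s$ by
\[
\phi_m=v\ox\bar p_{\alpha_{c(1)}}\ox\dots\ox\bar p_{\alpha_{c(m)}},
\qquad\phi_{s-1}=D_s\phi_s .
\]

We first check that $\phi_0=(-1)^m\psi$. Let
$\iota_s=\id_M\ox\iota^{\ox s}:V_s\to M\ox\n_-^{\ox s}$. For $y\in\n_-$ we have
$\chi(y)=0$ and $\sigma^ky\in\n_-$. By \eqref{lax} and Lemma~\ref{lem:P}, the map
$\iota_{s-1}$ therefore intertwines $y(w_s)_{\zs_{s-1}}$ with the operator in
brackets in \eqref{theta}. So Lemma~\ref{lem:D} gives
$\iota_{s-1}D_s=\theta_s\iota_s$, and hence
\[
\phi_0=\theta_1\cdots\theta_m\,\iota_m\phi_m=(-1)^m\psi .
\]

The vector $\phi_m$ is a highest weight vector for the marked points $\zs_m$,
with weight $-\alpha_{c(j)}$ at $w_j$. By Lemma~\ref{lem:hw}, for each
$Z\in\mathfrak z(\gh)$ there is a rational function $e_Z(u)$ with
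$Z(u)_{\zs_m}\phi_m=e_Z(u)\phi_m$. The residues of $e_S$ are given by
\eqref{vacev}, applied to $\zs_m$. The residue at $z_i$ is $E_i$. The residue at
$w_j$ is minus the right-hand side of \eqref{bethe}, so it vanishes.

We claim that, for $s=m,m-1,\dots,0$,
\begin{equation}\label{ind}
Z(u)_{\zs_s}\,\phi_s=e_Z(u)\,\phi_s
\qquad\text{for all }Z\in\mathfrak z(\gh)\text{ and }
u\notin\Gamma\zs_m\cup\{0\}.
\end{equation}
This holds for $s=m$. Suppose it holds for some $s\ge1$. Taking $Z=S$ and the
residue at $w_s$, we find
\begin{equation}\label{Hzero}
\HH^{[s]}\phi_s=0 .
\end{equation}
By Proposition~\ref{prop:comm}(i) and (iii), $B=Z(u)_{\zs_s}$ commutes with
$\HH^{[s]}$ and has $B'=Z(u)_{\zs_{s-1}}$. So Lemma~\ref{lem:key} gives
\eqref{ind} for $s-1$.

For $s=0$, \eqref{ind} shows that $\GA_\zs$ acts on $\psi$ by scalars. Taking
$Z=S$ and the residue at $z_i$ gives $\HH_i\psi=E_i\psi$.\qed

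\begin{rem}\label{rem:ev}
The proof identifies all the eigenvalues. The eigenvalue of $Z(u)$ on $\psi$ is
the eigenvalue of $Z(u)_{\zs_m}$ on a highest weight vector with weights
$\lambda_i$ at $z_i$, $\lambda_0$ at the origin, and $-\alpha_{c(j)}$ at $w_j$.
\end{rem}

\subsection{Proof of Theorem \ref{singthm}}
Let $y\in\g^\sigma_\chi$. By Proposition~\ref{prop:comm}(ii), the element
$B=\Delta(y)\in\UU_{\zs_s}$ commutes with $\HH^{[s]}$, and $B'$ is the element
$\Delta(y)\in\UU_{\zs_{s-1}}$. By \eqref{Hzero} and Lemma~\ref{lem:key},
$\Delta(y)\phi_m=b\phi_m$ implies $\Delta(y)\psi=b\psi$. For $y\in\h^\sigma$ this
applies with $b=\lambda_\infty(y)$. If $\chi=0$, it applies to every
$y\in\n^\sigma$, with $b=0$.\qed

\appendix
\section{Proof of Proposition \ref{prop:H}}\label{app}

Write $f_A=f_{A,1,u}$. Its expansion at $t=u$ is
\[
A[-1]-\frac1u\sum_{k=1}^{T-1}\frac{(\sigma^kA)[0]}{1-\omega^{-k}}
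+\text{positive modes}.
\]
Therefore $f_A\vac=A[-1]\vac$, and
\[
\tfrac12f_{I^a}f_{I_a}\vac=S-\frac1uG[-1]\vac-\frac{\kappa}{u^2}\vac,
\qquad\text{where}\quad
G=\frac12\sum_{k=1}^{T-1}\frac{[\sigma^kI^a,I_a]}{1-\omega^{-k}}
\]
and $\kappa$ is a constant coming from the modes $(\sigma^kI^a)[1]$. Thus
$S_u=\frac12f_{I^a}f_{I_a}+f_G/u+\kappa/u^2$. Applying $\pi$,
\[
S(u)=\tfrac12I_a(u)I^a(u)+\frac{G(u)}u+\frac\kappa{u^2}.
\]
Near $u=z_i$ we have $A(u)=A^{(i)}/(u-z_i)+R(A)+O(u-z_i)$, with
\[
R(A)=A(z_i)_{\zs\setminus\{z_i\}}
+\frac1{z_i}\sum_{k=1}^{T-1}\frac{(\sigma^kA)^{(i)}}{1-\omega^{-k}} .
\]
In particular $[R(I^a),I_a^{(i)}]=2G^{(i)}/z_i$. Since the tensor $I_a\ox I^a$ is
symmetric, we obtain
\[
\HH_i=\tfrac12\Big(R(I^a)I_a^{(i)}+I_a^{(i)}R(I^a)\Big)+\frac{G^{(i)}}{z_i}
=R(I^a)\,I_a^{(i)},
\]
which is \eqref{Hi}.\qed

\end{document}
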